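\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Sp{\mathbb{S}^2}
\newcommand\PP{\mathbb{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\cX{\mathcal{X}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\loc{{\rm loc}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Self-similar Oberbeck--Boussinesq flows]
{Self-similar Oberbeck--Boussinesq flows\\ with measures as initial temperatures\\ in homogeneous gravitational fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct forward self-similar solutions of the Oberbeck--Boussinesq system in $\R^3$ for homogeneous data of any size, when the velocity has locally finite energy and the temperature is only a Radon measure. The gravitational field may be the Newtonian one, or any other homogeneous gravitational field that is bounded on the unit sphere. For the Newtonian field we also show that self-similar solutions are not unique, even for an unforced fluid which is initially at rest.
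\end{abstract}

\maketitle

\section{Introduction}

In the Oberbeck--Boussinesq approximation, a viscous fluid driven by differences of temperature obeys the system
\begin{equation}\label{OB}
\begin{split}
\partial_t u+u\cdot\nabla u+\nabla p&=\Delta u+\theta g+f,\qquad x\in\R^3,\ t>0,\\
\nabla\cdot u&=0,\\
\partial_t\theta+u\cdot\nabla\theta&=\Delta\theta .
\end{split}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the temperature $\theta$. The field $g=g(x)$ and the force $f$ are given, and the physical constants are normalized. For the Newtonian field $g=\pm\nabla|x|^{-1}$, whose use in the whole space is motivated in \cite{FS}, Brandolese and Karch \cite{BK} constructed a self-similar solution for all data $(u_0,\theta_0)$ which are homogeneous of degree $-1$ and bounded on the unit sphere. They observed that their estimates depend on the particular form of this field. Our purpose is to enlarge both the class of data and the class of fields.

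Suppose that $g$ is measurable and that, for some $\beta$ and all $\lambda>0$,
\begin{equation}\label{gf}
g(\lambda x)=\lambda^{\beta-3}g(x),\qquad |g(x)|\le C|x|^{\beta-3},\qquad
f(x,t)=\frac1{(2t)^{3/2}}F\Bigl(\frac x{\sqrt{2t}}\Bigr).
\end{equation}
Then \eqref{OB} is invariant under $(u,\theta)\mapsto(\lambda u,\lambda^\beta\theta)(\lambda x,\lambda^2t)$. The solutions fixed by all these maps are called \emph{self-similar}. They have the form
\begin{equation}\label{self}
u(x,t)=sU(sx),\quad \theta(x,t)=s^\beta\Theta(sx),\quad p(x,t)=s^2P(sx),\qquad s=(2t)^{-1/2},
\end{equation}
and their initial values are homogeneous of degrees $-1$ and $-\beta$.

The exponents which can occur in gravitation are easily found. A nonzero homogeneous Radon measure on $\R^3$ has degree at least $-3$. So a locally finite initial distribution of heat requires $\beta\le3$. A gravitational field is a gradient whose divergence is a Radon measure, namely a multiple of the attracting mass. This measure has degree $\beta-4$, so either $\beta\ge1$ or it vanishes. In the latter case $g$ is harmonic, and $g\neq0$ forces $\beta\geq3$. Thus the gravitational range is $1\le\beta\le3$. It includes the point mass ($\beta=1$), the potentials $\log|x|$ and $\log(|x|+|x_3|)$ of an isothermal sphere and of a thin disc ($\beta=2$), and the constant field ($\beta=3$). Our main result covers all of this range, for all homogeneous data with locally finite kinetic energy and heat.

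\begin{theorem}\label{th:main}
Let $1/2<\beta\le3$, and let $g$ and $f$ satisfy \eqref{gf} with $F\in H^{-1}(\R^3)^3$. Let $u_0\in L^2_\loc(\R^3)^3$ be divergence-free and homogeneous of degree $-1$. Let $\theta_0$ be a signed Radon measure on $\R^3$, homogeneous of degree $-\beta$. If $\beta\le3/4$, assume also that $\theta_0\in L^2_\loc(\R^3)$.

Then \eqref{OB} has a self-similar distributional solution \eqref{self} with $U,\Theta\in H^1_\loc(\R^3)$, $P\in L^2_\loc(\R^3)$, $\Theta g\in L^{6/5}(\R^3)$ and
\begin{equation}\label{growth}
\sup_{\rho\ge1}\Bigl(\frac1\rho\int_{|x|<\rho}\bigl(|U|^2+|\nabla U|^2\bigr)+\frac1{\rho^{3-\beta}}\int_{|x|<\rho}|\Theta|\Bigr)<\infty .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] as $t\to0$, we have $u(t)\to u_0$ in $L^2_\loc(\R^3)$ and $\int\theta(t)\varphi\,dx\to\int\varphi\,d\theta_0$ for all $\varphi\in C_c(\R^3)$;
\item[(ii)] if $\theta_0\in L^q_\loc(\R^3)$ with $1\le q<3/\beta$, then $\theta(t)\to\theta_0$ in $L^q_\loc(\R^3)$;
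\item[(iii)] if $\beta=1$ and $u_0,\theta_0$ are bounded on the unit sphere, then $U-e^{\Delta/2}u_0$ and $\Theta-e^{\Delta/2}\theta_0$ belong to $H^1(\R^3)$.
\end{itemize}
\end{theorem}

The initial heat may, for instance, be concentrated on a cone or on a ray, and it may change sign. The conclusions of \cite[Theorem~1.1]{BK} are derived in Section~3 of that paper from the property stated in (iii), so that theorem is a special case of Theorem~\ref{th:main}.

For fields satisfying only \eqref{gf}, the condition $\beta>1/2$ cannot be relaxed.

\begin{proposition}\label{prop:sharp}
Let $0<\beta\le1/2$, $g=|x|^{\beta-4}\,e_3\times x$, $f=0$, $u_0=0$ and $\theta_0=|x|^{-\beta}$. Then no self-similar solution with $U,\Theta\in H^1_\loc(\R^3)$ attains these data in $L^2_\loc(\R^3)$.
\end{proposition}

Nor can uniqueness be added to Theorem~\ref{th:main}, even in the class considered in \cite{BK}.

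\begin{theorem}\label{th:nonuniq}
Let $g=x/|x|^3$, $f=0$, $u_0=0$ and $\theta_0=A/|x|$. For every $A$ in an unbounded open subset of $(0,\infty)$, system \eqref{OB} has, besides the conductive solution $(0,e^{t\Delta}\theta_0)$, uncountably many self-similar solutions with these data such that $U\ne0$ and $U,\ \Theta-e^{\Delta/2}\theta_0\in H^1(\R^3)$.
\end{theorem}

For the opposite sign of $g$, it suffices to replace $\theta$ by $-\theta$.

We now compare these statements with earlier work. Large self-similar solutions of the Navier--Stokes equations were first obtained by Jia and \v Sver\'ak \cite{JS14}. Constructions based on energy estimates for the profile are due to Korobkov and Tsai \cite{KT} and to Bradshaw and Tsai \cite{BT17}. Data in $L^2_\loc$ were treated by Lemari\'e-Rieusset \cite{LR} and, in the discretely self-similar case, in \cite{CW,BT19,FL}.

For \eqref{OB} with the Newtonian field, the result of \cite{BK} was extended by Tsai \cite{Ts} to data in $L^{3,\infty}$, and recently by Lai and Tsai \cite{LT} to $u_0,\theta_0\in L^2_\loc$. The latter is the closest result that we know of. These two papers also treat discretely self-similar data, which we do not consider. A magnetic version of \cite{BK} is given in \cite{Ya}, and small solutions for the constant field are constructed in \cite{KP}. The large data results just quoted all rest on an $L^2$ estimate for the temperature. Such an estimate is not available for measures. For $\beta\ge3/2$, no nonzero function of degree $-\beta$ is even locally square integrable.

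Non-uniqueness for \eqref{OB} with suitably chosen external forces was studied by Liu \cite{Liu}. For the unforced Navier--Stokes equations, that is for $\theta=0$, Jia and \v Sver\'ak \cite{JS15} proposed to derive non-uniqueness from the instability or bifurcation of self-similar profiles, and a computer-assisted proof based on an unstable profile is presented in \cite{HWY}. Theorem~\ref{th:nonuniq} follows their point of view, but the instability is the convective one and the proof involves no numerical computation.

Let us explain the proof of Theorem~\ref{th:main}. With $\cL_\beta=-\Delta-x\cdot\nabla-\beta$, the profiles in \eqref{self} have to solve
\begin{equation}\label{ES}
\cL_1U+U\cdot\nabla U+\nabla P=\Theta g+F,\qquad \nabla\cdot U=0,\qquad
\cL_\beta\Theta+U\cdot\nabla\Theta=0 .
\end{equation}
We replace the transporting velocity by a given drift $W$, solve the two linear equations, and look for a fixed point. This scheme and the weighted estimate for the velocity are stationary counterparts of ideas in \cite{CW,FL}. The main step is to show that the buoyancy force grows \emph{sublinearly} with the local $L^2$ norm of the drift. We localize the $L^q$ estimate for $\Theta$ by a cut-off which drops from $1$ to $0$ across a single shell of unit thickness, chosen by averaging among the shells between the radii $\rho$ and $2\rho$. This is in the spirit of De Giorgi's slicing argument. The chosen shell carries only a fraction $O(1/\rho)$ of the heat and of the energy of the drift. For the Newtonian field, these two gains together give a growth exponent as close to $8/9$ as we wish.

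Two cases are left open. One is that of measures when $1/2<\beta\le3/4$, a range which contains no gravitational field. The other is that of fields which are unbounded on the sphere, such as the field of a massive line.

\subsection*{Notations}
We write $B_\rho=\{|x|<\rho\}$. Integrals and norms are taken over $\R^3$ unless a set is indicated. The subscript $\sigma$ marks spaces of divergence-free fields, and $\PP$ is the Leray projector. We fix a smooth radially nonincreasing function $\chi$, equal to $1$ on $B_1$ and supported in $B_2$, and we put
\[
\chi_\lambda=\chi(\cdot/\lambda),\qquad w_s(x)=(s^2+|x|^2)^{-1/2}.
\]
The symbol $\sum_{\rho=2^js}$ denotes a sum over $j\ge0$. We often use that the embeddings $H^1\subset L^k$, $2\le k\le6$, hold with an absolute constant on the balls $B_\rho$ and on the shells $B_{\rho+1}\setminus \overline B_\rho$, $\rho\ge1$. Indeed, these sets satisfy a uniform cone condition.

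\section{Analysis of the elliptic system}\label{sec:ell}

Throughout this section the hypotheses of Theorem~\ref{th:main} are in force. If $\beta=3$, then $\theta_0=\mu\delta_0$ for some $\mu\in\R$. If $\beta<3$, then in polar coordinates $\theta_0=\rho^{2-\beta}d\rho\,d\nu$ for a finite signed measure $\nu$ on $\Sp$. We set
\[
E=\int_{\Sp}|u_0|^2,\qquad M_1=|\nu|(\Sp),\qquad M_q=\int_{\Sp}|\theta_0|^q\quad(q>1),
\]
with $M_q=\infty$ for $q>1$ if $\theta_0$ is not a function.

\begin{proposition}\label{prop:heat}
The smooth functions $U_0=e^{\Delta/2}u_0$ and $\Theta_0=e^{\Delta/2}\theta_0$ satisfy $\cL_1U_0=0$, $\nabla\cdot U_0=0$, $\cL_\beta\Theta_0=0$, and
\[
\|U_0\|_{H^1(B_\rho)}^2\le CE\rho,\qquad |\Theta_0(x)|\le C(1+|x|)^3 .
\]
If $1\le q<3/\beta$, $M_q<\infty$ and $\Theta-\Theta_0\in L^q$, then
\begin{equation}\label{far}
\limsup_{\lambda\to\infty}\int|\lambda^\beta\Theta(\lambda x)|^q\varphi(x)\,dx\le\int|\theta_0|^q\varphi
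\qquad\text{for } 0\le\varphi\in C_c(\R^3),
\end{equation}
where $|\theta_0|$ is the total variation when $q=1$. The same holds for $U$ and $u_0$, with $\beta=1$ and $q=2$, if $U-U_0\in L^2$.
\end{proposition}

\begin{proof}
The equations express the self-similarity of the heat flows of the data. Every ball of radius $\rho$ lies in a centered shell of thickness at most $2\rho$, so the integral of $|u_0|^2$ over it is at most $2E\rho$. Minkowski's inequality then gives the first bound. The second follows from $|\theta_0|(B_\rho)=C\rho^{3-\beta}$.

Next, $\lambda^\beta\Theta_0(\lambda\,\cdot)=e^{t\Delta}\theta_0$ with $t=1/(2\lambda^2)$, and $|e^{t\Delta}\theta_0|^q\le e^{t\Delta}|\theta_0|^q$ by Jensen's inequality. This proves \eqref{far} for $\Theta_0$. The rescaled difference $\Theta-\Theta_0$ has $L^q$ norm $\lambda^{\beta-3/q}\|\Theta-\Theta_0\|_q\to0$. The velocity is treated in the same way.
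\end{proof}

\subsection{Linear problems with a given drift}

\begin{lemma}\label{lem:oseen}
For $W\in H^1_\sigma$ and $H\in H^{-1}$, the equation
\[
\cL_1V+\PP(W\cdot\nabla V)=\PP H
\]
has a unique solution $V\in H^1_\sigma$. It satisfies
\begin{equation}\label{energy}
\|\nabla V\|_2^2+\tfrac12\|V\|_2^2=\langle H,V\rangle,\qquad\text{hence}\quad\|V\|_{H^1}\le2\|H\|_{H^{-1}}.
\end{equation}
If $W_k\to W$ weakly in $H^1$ and $H_k\to H$ strongly in $H^{-1}$, then $V_k\to V$ strongly in $H^1$. The same statements hold for the scalar equation $\cL_1\Psi+W\cdot\nabla\Psi=H$.
\end{lemma}

\begin{proof}
On $H^1_{0,\sigma}(B_k)$ the bilinear form of the problem is bounded, and its value on the diagonal is the left-hand side of the identity in \eqref{energy}. We apply the Lax--Milgram lemma and take a weak limit as $k\to\infty$. This gives $V\in H^1_\sigma$ such that $Z=\cL_1V+\PP(W\cdot\nabla V-H)$ vanishes on divergence-free test fields. Since also $\nabla\cdot Z=0$, the field $Z$ is harmonic. It is the sum of $-x\cdot\nabla V$ and an element of $H^{-1}$. Hence its average against a radial mollifier of radius $\lambda$, centered at any fixed point, is $O(\lambda^{-3/2})$ as $\lambda\to\infty$. By the mean value property, $Z=0$.

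Testing any solution in $H^1_\sigma$ with $\chi_\lambda V$ and letting $\lambda\to\infty$, we get \eqref{energy}, and thus uniqueness. In the convergence statement, $V_k\to V$ weakly by Rellich's theorem and uniqueness, and \eqref{energy} gives convergence of the norms. The scalar case is the same, without the pressure.
\end{proof}

For the temperature we use the space $\cX=H^1(\omega\,dx)$ with $\omega=e^{|x|^2/2}$. It is contained in $L^1\cap H^1$, and it is compactly embedded in $L^2(\omega\,dx)$, see \cite{EK}.

\begin{lemma}\label{lem:temp}
For $W\in C^\infty_{c,\sigma}(\R^3)$ there is a unique $\Psi\in\cX$ with $\int\Psi=0$ such that $\Theta=\Theta_0+\Psi$ solves
\begin{equation}\label{LT}
\cL_\beta\Theta+W\cdot\nabla\Theta=0 .
\end{equation}
The function $\Theta$ is smooth, and it does not change sign if $\beta=3$. If $W_k\to W$ uniformly, with supports in a fixed ball, then $\Psi_kg\to\Psi g$ in $L^{6/5}$.
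\end{lemma}

\begin{proof}
Define $\mathcal M\colon\cX\to\cX'$ by
\[
\langle\mathcal M\Psi,\varphi\rangle=\int\bigl(\nabla\Psi\cdot\nabla\varphi+(W\cdot\nabla\Psi-\beta\Psi)\varphi\bigr)\omega .
\]
This is the weak form of $\cL_\beta+W\cdot\nabla$. By the compact embedding, it is a Fredholm operator of index zero. Since $\langle\mathcal M\Psi,1/\omega\rangle=(3-\beta)\int\Psi$, it maps the hyperplane $\{\int\Psi=0\}$ into the hyperplane of functionals vanishing at $1/\omega$. This restriction has index zero too. The right-hand side $-W\cdot\nabla\Theta_0$ has zero integral, so it defines an element of the second hyperplane. It remains to check injectivity.

Let $\Psi\in\cX$ and $\mathcal M\Psi=0$. Then $\Psi$ is smooth, and by Kato's inequality $-(\cL_\beta+W\cdot\nabla)|\Psi|$ is a nonnegative measure. Testing with $\chi_\lambda$, we find that its total mass is $-(3-\beta)\|\Psi\|_1$. If $\beta<3$, this gives $\Psi=0$. If $\beta=3$, the measure vanishes, so the positive and negative parts of $\Psi$ are solutions. By the strong maximum principle one of them is zero, and thus $\Psi=0$ if $\int\Psi=0$. For $\beta=3$ this sign argument also applies to $\Theta$, because $\Theta_0$ is a multiple of $1/\omega\in\cX$.

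Finally, $\mathcal M$ depends continuously on $W\in L^\infty$ in the operator norm, so $\Psi_k\to\Psi$ in $\cX$. By the equation, the convergence also holds in $H^2_\loc$, hence locally uniformly. Since $g$ is bounded outside $B_1$, and $g\in L^{6/5}(B_1)$ for $\beta>1/2$, the last assertion follows.
\end{proof}

\subsection{A priori estimates for the temperature}
Let $W$ and $\Theta$ be as in Lemma~\ref{lem:temp}. Constants denoted by $C$, $c$, $\eps$ and $r_0$ do not depend on $W$, while those implicit in the symbol $O(\cdot)$ in this subsection may. We measure the drift by the conditions
\begin{equation}\tag{$H_\kappa$}
\int_{B_\rho}|W|^2\le\eps^2r^{2\kappa-1}\rho\qquad\text{for all }\rho\ge r,
\end{equation}
where $r\ge1$ and $1\le\kappa\le3/2$. They become weaker as $\kappa$ increases.

Let $q\ge1$, $v=|\Theta|^{q/2}$, $b=3-q\beta$ and $c_q=4(q-1)/q$. We apply the chain rule to $(\Theta^2+\delta^2)^{q/2}$, use \eqref{LT}, and let $\delta\to0$. This gives, for $0\le\varphi\in C_c^\infty$,
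\begin{equation}\label{local}
c_q\int|\nabla v|^2\varphi+\int v^2(b\varphi+x\cdot\nabla\varphi)\le\int v^2(\Delta\varphi+W\cdot\nabla\varphi).
\end{equation}
Here and below the gradient term is omitted if $q=1$. For $q>1$ we set
\[
N_q(\rho)=\bigl\||\Theta|^{q/2}\bigr\|^2_{H^1(B_\rho)} .
\]
The Sobolev inequality reads
\begin{equation}\label{sob}
\|\Theta\|_{L^k(B_\rho)}\le CN_q(\rho)^{1/q}\qquad(q\le k\le3q,\ \rho\ge1).
\end{equation}
Taking $\varphi=\chi_\rho$ in \eqref{local}, we see that
\begin{equation}\label{cacc}
N_q(\rho)\le C\int_{B_{2\rho}}|\Theta|^q\qquad\text{if }\rho\geq 1\text{ and }\operatorname{supp}W\subset B_\rho .
\end{equation}
By Proposition~\ref{prop:heat}, $\|\Theta\|_{L^q(B_\rho)}=O(\rho^6)$ for $q\le2$. Repeated use of \eqref{sob} and \eqref{cacc} extends this to all finite $q$, so that
\begin{equation}\label{poly}
N_q(\rho)=O(\rho^{6q})\quad\text{as }\rho\to\infty,\qquad\text{for every }q>1 .
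\end{equation}

The initial temperature enters the estimates through the next lemma.

\begin{lemma}\label{lem:weight}
If $1\le q<3/\beta$ and $M_q<\infty$, then for all $s\ge1$
\begin{equation}\label{weight}
c_q\int|\nabla v|^2w_s^b+bs^2\int v^2w_s^{b+2}
\le M_q+C\sum_{\rho=2^js}\rho^{-b}\int_{B_\rho}v^2\Bigl(\frac1{\rho^2}+\frac{|W|}\rho\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We take $\varphi=w_s^b\chi_\lambda$ in \eqref{local} and use
\[
bw_s^b+x\cdot\nabla w_s^b=bs^2w_s^{b+2},\qquad|\nabla w_s^b|\le Cw_s^{b+1},\qquad|\Delta w_s^b|\le Cw_s^{b+2}.
\]
The terms in which $\chi_\lambda$ is not differentiated give the left-hand side and the sum in \eqref{weight}. For large $\lambda$ we have $W\cdot\nabla\chi_\lambda=0$. The remaining terms of $\Delta\varphi$ contribute $O(\lambda^{-2})$, because $\int_{B_{2\lambda}}v^2=O(\lambda^b)$ by \eqref{far}. The last term is
\[
-\int v^2w_s^b\,x\cdot\nabla\chi_\lambda\le\int|\lambda^\beta\Theta(\lambda x)|^q\,|x|^{-b}\,|x\cdot\nabla\chi|\,dx .
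\]
By \eqref{far}, its upper limit is at most $M_q\int_0^\infty|\chi'(\rho)|\,d\rho=M_q$.
\end{proof}

\begin{proposition}\label{prop:Lq}
Let $1<q<3/\beta$ and $M_q<\infty$. There are $\eps,r_0,C>0$, depending only on $q$ and $\beta$, such that $(H_1)$ with $r\ge r_0$ implies, for all $s\ge r$,
\[
N_q(s)\le CM_qs^b,\qquad bs^2\int|\Theta|^qw_s^{b+2}\le M_q\bigl(1+C(r/s)^{1/2}\bigr).
\]
\end{proposition}

\begin{proof}
The number $\Lambda=\sup_{\rho\ge r}\rho^{-b}N_q(\rho)$ is finite by \eqref{cacc} and \eqref{far}. Since $\int_{B_\rho}v^2|W|\le C\|W\|_{L^2(B_\rho)}N_q(\rho)$, the right-hand side of \eqref{weight} is at most
\[
M_q+C\Lambda\bigl(s^{-2}+\eps(r/s)^{1/2}\bigr).
\]
The left-hand side is at least $cs^{-b}N_q(s)$. Hence $\Lambda\le CM_q+C(r^{-2}+\eps)\Lambda$. For small $\eps$ and large $r_0$ we get $\Lambda\le CM_q$, and both estimates follow.
\end{proof}

For $q=1$ there is no gradient term in \eqref{weight} with which to absorb the drift. The following lemma makes up for this, and it is the central estimate of the paper.

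\begin{lemma}\label{lem:shell}
Let $q>1$. There are $\eps,C>0$, depending only on $q$ and $\beta$, with the following properties. Assume $(H_{3/2})$, and let $0\le\alpha\le3$ and $\Lambda\ge0$.
\begin{itemize}
\item[(a)] If $q<3/\beta$ and $\|\Theta\|_{L^1(B_\rho)}\le\Lambda\rho^\alpha$ for all $\rho\ge r$, then
\[
N_q(\rho)^{1/q}\le C\Lambda\rho^{\alpha-1+1/q}\qquad\text{for all }\rho\ge r.
\]
\item[(b)] If $\|\Theta\|_{L^q(B_\rho)}\le\Lambda\rho^\alpha$ for all $\rho\ge r$, then $N_q(\rho)^{1/q}\le C\Lambda\rho^\alpha$ for all $\rho\ge r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\rho\ge r$. The set $B_{2\rho}\setminus B_\rho$ contains at least $\rho/2$ disjoint shells of unit thickness. For each of them, add up the proportions of $\int_{B_{2\rho}}|W|^2$, of $\int_{B_{2\rho}}|\Theta|$ and of $N_q(2\rho)$ that it carries. For some shell $S$ this sum is at most $6/\rho$. By $(H_{3/2})$ we have $\int_{B_{2\rho}}|W|^2\le2\eps^2\rho^3$, and so
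\begin{equation}\label{good}
\|W\|_{L^2(S)}\le4\eps\rho,\qquad\int_S|\Theta|\le\frac6\rho\int_{B_{2\rho}}|\Theta|,\qquad\|v\|^2_{H^1(S)}\le\frac6\rho N_q(2\rho).
\end{equation}
Let $0\le\varphi\le1$ be equal to $1$ on the ball enclosed by $S$ and to $0$ beyond $S$, with first and second derivatives bounded by an absolute constant. Then \eqref{local} and \eqref{good} give
\begin{equation}\label{across}
\begin{split}
c_q\int|\nabla v|^2\varphi+b\int v^2\varphi
&\le C\rho\int_Sv^2+C\|W\|_{L^2(S)}\|v\|^2_{L^4(S)}\\
&\le C\rho\int_Sv^2+C\eps N_q(2\rho).
\end{split}
\end{equation}
Since $b>0$, the left-hand side is at least $cN_q(\rho)$. We interpolate $L^q(S)$ between $L^1(S)$ and $L^{3q}(S)$, and use the Sobolev inequality on $S$. For every $\delta>0$ this yields
\[
\int_Sv^2\le\delta\|v\|^2_{H^1(S)}+C_\delta\Bigl(\int_S|\Theta|\Bigr)^q .
\]
Using \eqref{good} again, we arrive at
\[
N_q(\rho)\le C(\eps+\delta)N_q(2\rho)+C_\delta\Lambda^q\rho^{q\alpha-q+1}\qquad(\rho\ge r).
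\]
We fix $\eps$ and $\delta$ so that $C(\eps+\delta)\le2^{-6q-1}$, and iterate along the radii $2^j\rho$. The remainder tends to zero by \eqref{poly}. The resulting geometric series converges, because $q\alpha-q+1\le3q$. This proves (a).

(b) We choose $S$ in the same way, with $|\Theta|^q$ in place of $|\Theta|$ in \eqref{good}. Whatever the sign of $b$, inequality \eqref{across} now gives
\[
N_q(\rho)\le C\eps N_q(2\rho)+C\int_{B_{2\rho}}|\Theta|^q,
\]
and we iterate as before.
\end{proof}

\begin{proposition}\label{prop:meas}
Let $1<q<3/\beta$ and $\kappa=\min\{3/2,\,2-1/q\}$. There are $\eps,r_0,C>0$, depending only on $q$ and $\beta$, such that $(H_\kappa)$ with $r\ge r_0$ implies
\begin{equation}\label{meas}
\|\Theta\|_{L^k(B_\rho)}\le CM_1\,\rho^{2-\beta+1/\min\{k,q\}}\qquad(1\le k\le3q,\ \rho\ge r).
\end{equation}
\end{proposition}

\begin{proof}
The number $\Lambda=\sup_{\rho\ge r}\rho^{\beta-3}\|\Theta\|_{L^1(B_\rho)}$ is finite by \eqref{far}. Lemma~\ref{lem:shell}(a) and \eqref{sob} give \eqref{meas} for $q\le k\le3q$, with $\Lambda$ in place of $M_1$. Interpolation with $L^1$ gives the same for $1\le k\le q$. It remains to show that $\Lambda\le CM_1$.

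The case $k=2$ reads $\|\Theta\|_{L^2(B_\rho)}\le C\Lambda\rho^{4-\beta-\kappa}$. Together with $(H_\kappa)$ it implies
\[
\rho^{\beta-4}\int_{B_\rho}|\Theta||W|\le C\eps\Lambda(r/\rho)^{\kappa-1/2}\qquad(\rho\geq r).
\]
We insert this in Lemma~\ref{lem:weight}, used with the exponent $1$, and take the supremum over $s\ge r$. We obtain $\Lambda\le CM_1+C(r^{-2}+\eps)\Lambda$, and the last term can be absorbed.
\end{proof}

We can now bound the buoyancy force. What matters is the strict inequality $\gamma<\kappa$.

\begin{proposition}\label{prop:buoy}
There are $\kappa\in[1,3/2]$, $\gamma\in[0,\kappa)$ and $\eps,r_0>0$, depending only on $\beta$, and $C=C(\beta,g,\theta_0)$, such that $(H_\kappa)$ with $r\ge r_0$ implies
\begin{equation}\label{buoy}
\|\Theta g\|_{6/5}\le Cr^\gamma,\qquad\|\Theta\|_{L^1(B_\rho)}+\|\Theta\|_{L^3(B_\rho)}\le C\rho^{3-\beta}\quad(\rho\ge r).
\end{equation}
\end{proposition}

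\begin{proof}
{\it Step 1. The case $\beta=3$.} Since $\Theta$ has a constant sign, $\|\Theta\|_1=|\mu|$. From \eqref{local} with $q=2$ and $\varphi=\chi_\lambda$, $\lambda\to\infty$, we get $2\|\nabla\Theta\|_2^2\le3\|\Theta\|_2^2$. Nash's inequality $\|\Theta\|_2^{5/3}\le C\|\nabla\Theta\|_2\|\Theta\|_1^{2/3}$ then yields $\|\Theta\|_{H^1}\le C|\mu|$. As $g$ is bounded, \eqref{buoy} holds with $\gamma=0$ and $\kappa=1$.

\smallskip
{\it Step 2. Choice of the exponents for $\beta<3$.} Let $k_*=6/(2\beta-1)$, and note that $k_*>3/\beta$ and $k_*>6/5$. We claim that one can choose $\gamma<\kappa$, $q\in(1,3/\beta)$ and $k>k_*$ so that \eqref{meas} applies with this $q$, and
\begin{equation}\label{core}
\|\Theta\|_{L^q(B_r)}+\|\Theta\|_{L^k(B_r)}\le Cr^\gamma .
\end{equation}

If $3/4<\beta<3$, we take $q$ such that
\[
\frac\beta3<\frac1q<\min\Bigl\{1,\ \frac\beta2,\ \beta-\frac12\Bigr\},
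\]
and put $k=3q$, $\gamma=2-\beta+1/q$ and $\kappa=\min\{3/2,2-1/q\}$. The lower bound on $1/q$ gives $\gamma>0$. The bound $1/q<\beta-1/2$ gives both $k>k_*$ and $\gamma<3/2$. The bound $1/q<\beta/2$ gives $\gamma<2-1/q$. Estimate \eqref{core} is then contained in \eqref{meas}.

If $1/2<\beta\le3/4$, then $M_2<\infty$. We take $q=2$, $\kappa=1$ and $\gamma=3/2-\beta<1$. Proposition~\ref{prop:Lq} gives $\|\Theta\|_{L^2(B_\rho)}\le C\rho^\gamma$ for $\rho\ge r$. Finitely many applications of Lemma~\ref{lem:shell}(b) and \eqref{sob}, with the exponents $2,6,18,\dots$, give \eqref{core} for some $k>k_*$. Estimate \eqref{meas} applies because $(H_1)$ implies $(H_{3/2})$.

\smallskip
{\it Step 3. Proof of \eqref{buoy} for $\beta<3$.} The second estimate follows from \eqref{meas}. For the first one, note that $g\in L^m(B_1)$ for $m<3/(3-\beta)$, that $g\in L^m(\R^3\setminus B_1)$ for $m>3/(3-\beta)$, and that
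\[
\frac1{k_*}+\frac{3-\beta}3=\frac56 .
\]
We apply H\"older's inequality, with an exponent for $\Theta$ slightly above $k_*$ on $B_1$ and slightly below $k_*$ on $B_r\setminus B_1$. Since $q<k_*<k$, estimate \eqref{core} yields $\|\Theta g\|_{L^{6/5}(B_r)}\le Cr^\gamma$. For $\rho\ge r$, estimate \eqref{meas} gives
\[
\|\Theta g\|_{L^{6/5}(B_{2\rho}\setminus B_\rho)}\le C\rho^{-1+1/\min\{6/5,\,q\}} .
\]
The exponent is negative, so the sum over $\rho=2^jr$ is bounded.
\end{proof}

\subsection{A priori estimates for the velocity}
Let $W\in C^\infty_{c,\sigma}(\R^3)$ and $H\in H^{-1}$. By Lemma~\ref{lem:oseen}, applied with the force $H-W\cdot\nabla U_0$, there is a unique $U\in U_0+H^1_\sigma$ such that
\begin{equation}\label{LV}
\cL_1U+W\cdot\nabla U+\nabla Q=\PP H,\qquad Q=\sum_{i,j}(-\Delta)^{-1}\partial_i\partial_j(W_iU_j).
\end{equation}

\begin{proposition}\label{prop:vel}
There are absolute constants $\eps_1,C_1>0$ with the following property. Suppose that $R\ge1$ and $\int_{B_\rho}|W|^2\le\eps_1^2R\rho$ for all $\rho\ge R$. Let $D=E+R^{-1}\|H\|^2_{H^{-1}}$. Then, for all $s\ge R$,
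\[
\|U\|^2_{H^1(B_s)}\le C_1Ds,\qquad s^2\int|U|^2w_s^3\le E+C_1D(R/s)^{1/2}.
\]
\end{proposition}

\begin{proof}
The number $\Lambda=\sup_{\rho\ge R}\rho^{-1/2}\|U\|_{H^1(B_\rho)}$ is finite by Proposition~\ref{prop:heat}. A dyadic decomposition gives $\|Uw_s\|_{H^1}\le C\Lambda s^{-1/2}$ for $s\geq R$. Testing \eqref{LV} with $2U\varphi$, we get
\begin{multline*}
2\int|\nabla U|^2\varphi+\int|U|^2(\varphi+x\cdot\nabla\varphi)\\
=\int|U|^2\Delta\varphi+\int\bigl(|U|^2W+2QU\bigr)\cdot\nabla\varphi+2\langle\PP H,U\varphi\rangle .
\end{multline*}
We take $\varphi=w_s\chi_\lambda$ and let $\lambda\to\infty$ as in Lemma~\ref{lem:weight}. The term containing $QU\cdot\nabla\chi_\lambda$ disappears because $Q\in L^2$. Since $\Delta w_s\le0$, we find
\begin{multline}\label{wv}
2\int|\nabla U|^2w_s+s^2\int|U|^2w_s^3\\
\le E+C\sum_{\rho=2^js}\rho^{-2}\int_{B_\rho}\bigl(|U|^2|W|+|Q||U|\bigr)+C\Lambda s^{-1/2}\|H\|_{H^{-1}} .
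\end{multline}
For $\rho\ge R$ we have $\|U\|_{L^4(B_\rho)}\le C\Lambda\rho^{1/2}$. We split the source of $Q$ at the radius $2\rho$, and use the Calder\'on--Zygmund theorem for the inner part:
\begin{align*}
\|Q\|_{L^{4/3}(B_\rho)}&\le C\|W\|_{L^2(B_{2\rho})}\|U\|_{L^4(B_{2\rho})}+C\rho^{9/4}\int_{|x|>2\rho}\frac{|W||U|}{|x|^3}\\
&\le C\eps_1R^{1/2}\Lambda\,(\rho+\rho^{1/4}).
\end{align*}
Each integral in the sum in \eqref{wv} is therefore at most $C\eps_1R^{1/2}\Lambda^2\rho^{3/2}$. So the right-hand side of \eqref{wv} does not exceed
\[
E+C\bigl(\eps_1\Lambda^2+\Lambda D^{1/2}\bigr)(R/s)^{1/2}.
\]
The left-hand side is at least $cs^{-1}\|U\|^2_{H^1(B_s)}$. Taking the supremum over $s\ge R$, we get $\Lambda^2\le CD$ if $\eps_1$ is small. Both estimates follow.
\end{proof}

\subsection{Existence of solutions with a truncated drift}
We put $X=C_1(E+1)$ and take $\kappa,\gamma,\eps,r_0$ from Proposition~\ref{prop:buoy}. For large $R$ we define $r$ by $\eps^2r^{2\kappa}=8XR$. Since $\kappa\ge1$, we have
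\[
\max\{1,r_0\}\le r\le R\qquad\text{and}\qquad 8X\le\eps_1^2R
\]
when $R$ is large enough. Suppose that $W\in C^\infty_{c,\sigma}$ satisfies
\begin{equation}\label{drift}
\int_{B_\rho}|W|^2\le8X\rho\qquad(\rho\ge R).
\end{equation}
For $\rho\ge r$ we have $\max\{\rho,R\}\le R\rho/r$, so $(H_\kappa)$ holds. By \eqref{buoy} and the embedding $L^{6/5}\subset H^{-1}$, the force $H=\Theta g+F$ satisfies
\[
\|H\|^2_{H^{-1}}\le C(R^{\gamma/\kappa}+1),
\]
with $C$ independent of $R$ and $W$. As $\gamma<\kappa$, we can fix $R$ so large that the right-hand side is at most $R$. Then Proposition~\ref{prop:vel} applies with $D\le E+1$. In summary, for every drift satisfying \eqref{drift}, the solutions of \eqref{LT} and of \eqref{LV} with $H=\Theta g+F$ obey, for all $\rho\ge R$,
\begin{equation}\label{unif}
\begin{gathered}
\|U\|^2_{H^1(B_\rho)}\le X\rho,\qquad\rho^2\int|U|^2w_\rho^3\le E+X(R/\rho)^{1/2},\\
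\|\Theta\|_{L^1(B_\rho)}+\|\Theta\|_{L^3(B_\rho)}\le C\rho^{3-\beta},\qquad\|\Theta g\|_{6/5}\le C .
\end{gathered}
\end{equation}

For an integer $n>R$, let $\Pi_n$ be the orthogonal projection of $L^2(B_n)^3$ onto the closure of $C^\infty_{c,\sigma}(B_n)$, followed by extension by zero. Let $T_nU\in C^\infty_{c,\sigma}(\R^3)$ be the convolution of $\Pi_n(U|_{B_n})$ with a standard mollifier of radius $1/n$.

\begin{proposition}\label{prop:approx}
For each $n>R$ there is a drift $W_n$ satisfying \eqref{drift} such that the corresponding solutions $\Theta_n$ and $U_n$ satisfy $W_n=T_nU_n$.
\end{proposition}

\begin{proof}
Consider the closed, bounded and convex set
\[
\mathcal C_n=\Bigl\{\widetilde U\in L^2(B_n)^3:\ \nabla\cdot\widetilde U=0,\quad\int_{B_\rho}|\widetilde U|^2\le X\rho\ \text{ for }R\le\rho\le n\Bigr\}.
\]
For $\widetilde U\in\mathcal C_n$ we have $\widetilde U-\Pi_n\widetilde U=\nabla h$ in $B_n$, with $h$ harmonic. Since $|\nabla h|^2$ is subharmonic,
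\begin{equation}\label{harm}
\int_{B_\rho}|\nabla h|^2\le\Bigl(\frac\rho n\Bigr)^3\int_{B_n}|\nabla h|^2\le\frac{X\rho^3}{n^2}\qquad(\rho\le n).
\end{equation}
Hence $\int_{B_\rho}|\Pi_n\widetilde U|^2\le4X\rho$ for all $\rho\ge R$, and $W=T_n\widetilde U$ satisfies \eqref{drift}. Let $U$ be the velocity associated with this drift. By \eqref{unif} and Rellich's theorem, the map $\widetilde U\mapsto U|_{B_n}$ sends $\mathcal C_n$ into a compact subset of itself. It is continuous by Lemmas~\ref{lem:temp} and~\ref{lem:oseen}. Schauder's theorem provides a fixed point.
\end{proof}

\subsection{Existence of solutions of the full elliptic system}

\begin{theorem}\label{th:profile}
A subsequence of $(U_n,\Theta_n)$ converges weakly in $H^1_\loc\times L^3_\loc$ to a solution $(U,\Theta)$ of \eqref{ES}. This solution satisfies \eqref{unif}, and $\Theta\in H^1_\loc$, $P\in L^2_\loc$.
\end{theorem}

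\begin{proof}
The subsequence exists by \eqref{unif}, and these bounds are preserved in the limit. We have $U_n\to U$ strongly in $L^2_\loc$, and so $W_n\to U$ in $L^2_\loc$ by \eqref{harm}. Thus $W_n\otimes U_n$ and $W_n\Theta_n$ converge in distributions to $U\otimes U$ and $U\Theta$. The sequence $\Theta_ng$ is bounded in $L^{6/5}$, and its weak limit is $\Theta g$, as one sees by testing away from the origin. Therefore the temperature equation holds, and the velocity equation holds against divergence-free test fields. All the terms of the latter belong to $H^{-1}_\loc$, so de Rham's theorem gives $P\in L^2_\loc$. Finally,
\begin{equation}\label{reg}
\Delta\Theta=\nabla\cdot\bigl((U-x)\Theta\bigr)+(3-\beta)\Theta
\end{equation}
and $U\Theta\in L^2_\loc$, whence $\Theta\in H^1_\loc$.
\end{proof}

\section{Analysis of perturbations of the conductive state}\label{sec:conv}

In this section $\beta=1$, $g=x/|x|^3$ and $F=0$. We combine the positivity of a reduced linear operator with degree theory, as in the classical work on the onset of convection \cite{Yu}; see also \cite{Ra}. The reduction to the radial velocity is the usual one for fluid spheres \cite[Chapter~VI]{Ch}.

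The function $\Theta_*=e^{\Delta/2}|x|^{-1}$ is the Newtonian potential of a Gaussian. It is bounded, together with its gradient, and $0<\Theta_*\le|x|^{-1}$. Moreover $\nabla\Theta_*=-h(|x|)x$ with $h>0$. The radial field $\Theta_*g$ is a gradient. Hence $U=V$ and $\Theta=A(\Theta_*+\Psi)$ solve \eqref{ES} provided that
\begin{equation}\label{pert}
\cL_1\Psi+V\cdot\nabla\Psi=-\nabla\cdot(\Theta_*V),\qquad\cL_1V+\PP(V\cdot\nabla V)=A\,\PP(\Psi g).
\end{equation}
Let $\mathcal Y=L^2(|x|^{-2}dx)$. Hardy's inequality gives $\|\Psi g\|_{H^{-1}}\le C\|\Psi\|_{\mathcal Y}\le C\|\Psi\|_{H^1}$.

Given $V\in H^1_\sigma$, let $\Psi\in H^1$ solve the first equation of \eqref{pert}. Then let $\Phi(V)\in H^1_\sigma$ solve
\[
\cL_1\Phi(V)+\PP\bigl(V\cdot\nabla\Phi(V)\bigr)=\PP(\Psi g).
\]
Both exist and are unique by Lemma~\ref{lem:oseen}, and \eqref{pert} is equivalent to $V=A\Phi(V)$. We also introduce the bounded linear operators
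\[
\cT\colon H^1_\sigma\to\mathcal Y,\quad\cT V=\cL_1^{-1}(h\,x\cdot V),\qquad\qquad
\cS\colon\mathcal Y\to H^1_\sigma,\quad\cS\Psi=\cL_1^{-1}\PP(\Psi g).
\]
The maps $\Phi$, $\cT$ and $\cS$ commute with the natural actions of $O(3)$.

\begin{lemma}\label{lem:compact}
The maps $\Phi$ and $\cT$ are continuous and compact, and $\Phi(V)=\cS\cT V+O(\|V\|^2_{H^1})$. For every $A_0>0$, the solutions of $V=A\Phi(V)$ with $0\le A\le A_0$ form a bounded set.
\end{lemma}

\begin{proof}
Multiplication by $\Theta_*$ is compact from $H^1$ to $L^2$, because $\Theta_*$ is bounded and vanishes at infinity. By Lemma~\ref{lem:oseen}, both $\Phi$ and $\cT$ therefore turn weakly convergent sequences into strongly convergent ones. The expansion follows from \eqref{energy} and the bound $\|V\cdot\nabla Z\|_{H^{-1}}\le C\|V\|_{H^1}\|Z\|_{H^1}$.

For the last assertion we cut off the background near the origin, following \cite{BT17,Ts}. The function $\Psi'=\Psi+\chi_\lambda\Theta_*$ solves
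\[
\cL_1\Psi'+V\cdot\nabla\Psi'=-\nabla\cdot\bigl((1-\chi_\lambda)\Theta_*V\bigr)+\cL_1(\chi_\lambda\Theta_*).
\]
By \eqref{energy}, $\|\Psi\|_{H^1}\le C\lambda^{-1}\|V\|_2+C_\lambda$ and $\|V\|_{H^1}\le CA_0\|\Psi\|_{H^1}$. It suffices to choose $\lambda$ large in terms of $A_0$.
\end{proof}

Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$. In polar coordinates, $\mathcal Y=\bigoplus_{\ell\ge0}L^2(0,\infty)\otimes\mathcal H_\ell$. By Schur's lemma, the compact operator $\cT\cS$ acts on the $\ell$-th summand as $K_\ell\otimes{\rm Id}$, with $K_\ell$ compact on $L^2(0,\infty)$. Let $\mu_\ell$ be the spectral radius of $K_\ell$. The compactness of $\cT\cS$ implies $\mu_\ell\le\|K_\ell\|\to0$.

\begin{lemma}\label{lem:spec}
For every $\ell\ge1$, the number $\mu_\ell$ is positive and is an algebraically simple eigenvalue of $K_\ell$.
\end{lemma}

\begin{proof}
The conclusion holds for every compact operator on $L^2(0,\infty)$ which maps nonzero nonnegative functions to almost everywhere positive ones. This is the Krein--Rutman theorem for irreducible operators, see \cite{dP} and \cite[Chapter~V]{Sc}. We check this property for $K_\ell$.

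Fix $0\neq Y\in\mathcal H_\ell$. Let $\Psi=\xi(|x|)Y(x/|x|)$ with $0\le\xi\in C_c^\infty(0,\infty)$, and put $\psi=\Psi/|x|^3$. Then $Z=\PP(\Psi g)$ equals $\psi x-\nabla \phi$, where $\Delta \phi=(x\cdot\nabla+3)\psi$. For $z=x\cdot Z$ we obtain
\[
\Delta z=\Delta(|x|^2\psi)-(x\cdot\nabla+2)(x\cdot\nabla+3)\psi=\Delta_{\Sp}\psi=-\ell(\ell+1)\psi .
\]
Since $Z=O(|x|^{-3})$ at infinity, it follows that
\begin{equation}\label{chain1}
z=\ell(\ell+1)(-\Delta)^{-1}\bigl(\Psi/|x|^3\bigr).
\end{equation}
For $H\in L^2$, Duhamel's formula for the heat equation gives
\begin{equation}\label{chain2}
\cL_1^{-1}H=\int_0^1e^{(1-\lambda^2)\Delta/2}\bigl[H(\cdot/\lambda)\bigr]\frac{d\lambda}{\lambda^2},
\end{equation}
and the integral converges in $H^1$. Scalar multiplication by $x$ commutes with $e^{t\Delta}$ on divergence-free fields. Therefore
\begin{equation}\label{chain3}
x\cdot\cS\Psi=\int_0^1e^{(1-\lambda^2)\Delta/2}\bigl[z(\cdot/\lambda)\bigr]\frac{d\lambda}\lambda,\qquad\cT\cS\Psi=\cL_1^{-1}(h\,x\cdot\cS\Psi).
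\end{equation}

On functions with angular part $Y$, the operators $(-\Delta)^{-1}$ and $e^{t\Delta}$ act on the radial part through strictly positive kernels. For the first one, the kernel with respect to $\tau^2d\tau$ is $(2\ell+1)^{-1}\min\{\rho,\tau\}^\ell\max\{\rho,\tau\}^{-\ell-1}$. For the second, by the Funk--Hecke and Rodrigues formulas, it is a positive multiple of
\[
\int_{-1}^1e^{cy}P_\ell(y)\,dy=\frac{c^\ell}{2^\ell\ell!}\int_{-1}^1e^{cy}(1-y^2)^\ell\,dy>0,\qquad c=\frac{\rho\tau}{2t},
\]
where $P_\ell$ is the Legendre polynomial. Thus \eqref{chain1}--\eqref{chain3} express $K_\ell\xi$ as an iterated integral of $\xi$ against strictly positive kernels.

Now let $0\le\xi\in L^2(0,\infty)$ be nonzero. We approximate it in $L^2$ and almost everywhere by nonnegative test functions. By Fatou's lemma, $K_\ell\xi$ is bounded below by the same iterated integral of $\xi$, which is positive.
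\end{proof}

\begin{theorem}\label{th:conv}
For every $A$ in an unbounded open subset of $(0,\infty)$, system \eqref{pert} has a solution $(V,\Psi)\in H^1_\sigma\times H^1$ with $V\ne0$.
\end{theorem}

\begin{proof}
Since $0<\mu_\ell\to0$, there are infinitely many $L\ge1$ such that $\mu_\ell<\mu_L$ for all $\ell>L$. Fix such an $L$. The nonzero spectrum of $\cT\cS$ is discrete. So there is a nonempty open interval $I_L$, with left endpoint $1/\mu_L$, such that $\cT\cS$ has no eigenvalue in $[1/A,\mu_L)$ when $A\in I_L$. The union of these intervals is open and unbounded.

Let $A\in I_L$, and let $n_\ell$ be the number of eigenvalues of $K_\ell$ in $(1/A,\infty)$, counted with algebraic multiplicity. Then $n_\ell=0$ for $\ell>L$, and $n_L=1$ by Lemma~\ref{lem:spec}.

Let $\Gamma_L$ be the group generated by the reflection $x_2\mapsto-x_2$ and the rotation by $2\pi/L$ about the $x_3$-axis. Let $\Gamma_\infty$ be generated by the same reflection and all rotations about this axis. The subspaces of $\mathcal H_\ell$ fixed by these groups have dimensions $1+\lfloor\ell/L\rfloor$ and $1$, respectively. Denote by $m(\Gamma)$ the total algebraic multiplicity of the eigenvalues in $(1/A,\infty)$ of $\cT\cS$, restricted to $\Gamma$-invariant functions. Then
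\[
m(\Gamma_L)-m(\Gamma_\infty)=\sum_\ell n_\ell\lfloor\ell/L\rfloor=1 .
\]
So $m(\Gamma)$ is odd for one of the two groups, which we now fix.

We work in the closed subspace of $\Gamma$-equivariant fields in $H^1_\sigma$. There $\cS\cT$ has the same nonzero eigenvalues, with the same algebraic multiplicities, as $\cT\cS$ on invariant functions. In particular, ${\rm Id}-A\cS\cT$ is invertible. By the Leray--Schauder index formula \cite{LS}, $V=0$ is then an isolated zero of ${\rm Id}-A\Phi$, of index $(-1)^{m(\Gamma)}=-1$. On the other hand, Lemma~\ref{lem:compact} and the homotopy ${\rm Id}-\tau A\Phi$, $0\le\tau\le1$, show that the degree on a large ball is $+1$. Hence there is a zero $V\neq0$.
\end{proof}

\section{Conclusion}

We return to the evolution problem and prove the three results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We define $(u,\theta,p)$ by \eqref{self}, with the profiles of Theorem~\ref{th:profile}. This is a distributional solution of \eqref{OB}, and \eqref{growth} follows from \eqref{unif}. It remains to prove (i)--(iii). Below $s=(2t)^{-1/2}\ge R$, and all constants are independent of $n$.

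\smallskip
{\it Step 1. The initial temperature.} For $\varphi\in C_c^\infty$, let $\varphi_s=\varphi(\cdot/s)$ and
\[
J_n(s)=\int s^\beta\Theta_n(sx)\varphi(x)\,dx=s^{\beta-3}\int\Theta_n\varphi_s .
\]
By \eqref{LT}, \eqref{drift} and the $L^1$ and $L^2$ bounds implied by \eqref{unif},
\[
|sJ_n'(s)|=s^{\beta-3}\Bigl|\int\Theta_n(\Delta\varphi_s+W_n\cdot\nabla\varphi_s)\Bigr|\le C_\varphi s^{-1/2}.
\]
The function $\Theta_n-\Theta_0$ is integrable with zero integral, so $J_n(s)\to\int\varphi\,d\theta_0$ as $s\to\infty$. We integrate from $s$ to $\infty$ and let $n\to\infty$. This gives
\[
\Bigl|\int\theta(t)\varphi\,dx-\int\varphi\,d\theta_0\Bigr|\le C_\varphi t^{1/4}.
\]
By \eqref{growth}, $\theta(t)$ stays bounded in $L^1_\loc$ as $t\to0$. So the convergence extends to $\varphi\in C_c$.

\smallskip
{\it Step 2. The initial velocity.} The same computation applies to \eqref{LV} and a divergence-free test field $\varphi$. The only new term is
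\[
s^{-2}|\langle\Theta_ng+F,\varphi_s\rangle|\le C_\varphi s^{-1/2}.
\]
Hence $\int(u(t)-u_0)\cdot\varphi\to0$ for such fields. After rescaling, the second estimate of \eqref{unif} gives
\[
\limsup_{t\to0}\int|u(t)|^2w_1^3\le E=\int|u_0|^2w_1^3 .
\]
Let $u_*$ be a weak limit point of $u(t)$ in $L^2(w_1^3dx)$. Then $u_*-u_0$ has zero divergence and zero curl, so it is harmonic. As it belongs to $L^2(w_1^3dx)$, its mean over $\{\lambda<|x-x_0|<2\lambda\}$ tends to zero as $\lambda\to\infty$, for every $x_0$. Thus $u_*=u_0$. The inequality between the norms turns weak convergence into strong convergence, and (i) is proved.

\smallskip
{\it Step 3. Proof of} (ii). By \eqref{drift}, the drifts $W_n$ satisfy $(H_1)$ with any prescribed $\eps$, for some $r$ independent of $n$. Let $q>1$. Proposition~\ref{prop:Lq}, weak lower semicontinuity and rescaling give
\[
\limsup_{t\to0}\int|\theta(t)|^qw_1^{b+2}\le\frac{M_q}b=\int|\theta_0|^qw_1^{b+2}.
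\]
By Step 1 and uniform convexity, $\theta(t)\to\theta_0$ in $L^q(w_1^{b+2}dx)$.

Let now $q=1$ and $\delta>0$. We write $\theta_0=\theta_0'+\theta_0''$, where both terms are homogeneous, $\theta_0'$ is bounded on $\Sp$, and $\|\theta_0''\|_{L^1(\Sp)}\le\delta$. Solving \eqref{LT} with the same drifts $W_n$, we get $\Theta_n=\Theta_n'+\Theta_n''$. By \eqref{meas} we may pass to the limit along a subsequence, which gives $\theta=\theta'+\theta''$. Step 1 and the preceding paragraph use only the linear equation, the bound \eqref{drift} and its consequences. So they apply to $\theta'$, and $\theta'(t)\to\theta_0'$ in $L^1_\loc$. Also by \eqref{meas}, $\|\theta''(t)\|_{L^1(B_\rho)}\le C\delta\rho^{3-\beta}$ for each $\rho$ and small $t$, with $C=C(\beta)$. Since $\delta$ is arbitrary, (ii) follows.

\smallskip
{\it Step 4. Proof of} (iii). In this case $|U_0|+|\Theta_0|\le C(1+|x|)^{-1}$. By \eqref{drift}, the products $W_n\otimes U_0$ and $W_n\Theta_0$ are bounded in $L^2(\R^3)$. The differences $U_n-U_0$ and $\Theta_n-\Theta_0$ solve the equations of Lemma~\ref{lem:oseen}, with the right-hand sides $\Theta_ng+F-W_n\cdot\nabla U_0$ and $-W_n\cdot\nabla\Theta_0$. These are bounded in $H^{-1}$. By \eqref{energy} the differences are bounded in $H^1$, and we let $n\to\infty$.
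\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Suppose that such a solution exists. We first show that $\Theta\ge0$. Let $v=\max\{-\Theta,0\}$ and $b=3-2\beta$. The convergence to the data gives $\int_{B_\rho}|U|^2\le C\rho$ for $\rho\geq1$, and $\int_{B_\rho}v^2=o(\rho^b)$ as $\rho\to\infty$. Testing the temperature equation with $v\varphi$, we obtain \eqref{local} for this $v$, with $q=2$ and $W=U$. For $\varphi=\chi_\rho^8$ and $\rho\geq1$, the drift term is at most
\[
C\rho^{-1}\|U\|_{L^2(B_{2\rho})}\|v\chi_\rho^3\|_4^2\le C\|v\|^{1/2}_{L^2(B_{2\rho})}\|v\chi_\rho^4\|_6^{3/2}.
\]
The inequalities of Sobolev and Young then give $\|v\|^2_{H^1(B_\rho)}\le C\int_{B_{2\rho}}v^2=o(\rho^b)$. Now the proofs of Lemma~\ref{lem:weight} and Proposition~\ref{prop:Lq} apply to $v$, with $0$ in place of $M_2$. Indeed, $(H_1)$ holds for large $r$, and the only new term, $\int v^2w_s^b\,U\cdot\nabla\chi_\lambda$, is $O(\lambda^{-1/2})$. We conclude that $v=0$.

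By \eqref{reg} and $U\in L^6_\loc$, the function $\Theta$ belongs to $W^{1,3}_\loc$, and then to $W^{1,4}_\loc$, so it is continuous. Harnack's inequality holds for nonnegative weak solutions of $-\Delta\Theta+B\cdot\nabla\Theta-\beta\Theta=0$ when $B\in L^k_\loc(\R^3)$ with $k>3$, see \cite{Se}. Since $\Theta\not\equiv0$, we get $\Theta\ge c>0$ on $B_1$.

Choose $0\le\zeta\in C_c^\infty(1,2)$, not identically zero, and put
\[
\eta(x)=\zeta(|x|)\,e_3\times x,\qquad\eta_N(x)=\sum_{j=1}^N2^{j/2}\eta(2^jx).
\]
The field $\eta_N$ is divergence-free and supported in $B_1$. Its summands have disjoint supports, so $\|\eta_N\|_{H^1}\le CN^{1/2}$. Since $\cL_1U+U\cdot\nabla U\in H^{-1}(B_1)$, the velocity equation gives $\int\Theta g\cdot\eta_N\le CN^{1/2}$. But $g\cdot\eta\ge0$, and scaling gives
\[
\int\Theta g\cdot\eta_N\ge c\sum_{j=1}^N2^{j(1/2-\beta)}\ge cN .
\]
This is a contradiction for large $N$.
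\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonuniq}]
Let $A$ and $(V,\Psi)$ be given by Theorem~\ref{th:conv}. The profiles $U=V$ and $\Theta=A(\Theta_*+\Psi)$ define a self-similar solution with
\[
\|u(t)\|_2+\|\theta(t)-e^{t\Delta}\theta_0\|_2=ct^{1/4}.
\]
So this solution attains the data $(0,\theta_0)$, and the same is true of all its rotations. A field fixed by $SO(3)$ is radial, and a radial divergence-free field in $H^1(\R^3)$ vanishes. The orbit of $V$ under $SO(3)$ is therefore a connected subset of $H^1$ with more than one point. Hence it is uncountable.
\end{proof}

\end{document}
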